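\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,enumerate,lmodern}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\dE}{\mathbb{E}}
\newcommand{\dP}{\mathbb{P}}
\newcommand{\dC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bx}{\mathbf x}
\newcommand{\ind}{\mathbf 1}
\newcommand{\jsr}{\widehat\rho}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\veps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[On the joint spectral radius of random matrices]{On the joint spectral radius of random matrices: convergence under optimal moment assumptions}
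\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Take $d$ independent $N\times N$ matrices whose entries are i.i.d., centered, and of variance one. We prove that their joint spectral radius, which is the largest growth rate of arbitrarily long products, is $(1+o(1))\sqrt N$ in probability for bounded $d$, with no further assumption. The case $d=1$ is the absence of outliers in the circular law. More generally, a finite moment of order $q\geq2$ allows $d=O(N^{q/2-1})$ matrices, and this number is optimal. It follows that May's stability threshold for large random systems persists under arbitrary switching, assuming only a finite variance. The proof restores the large entries one at a time, and follows a potential function of a resolvent whose coefficients are indexed by words.
\end{abstract}

\maketitle

\section{Introduction}

Let $X_1,\dots,X_d$ be $N\times N$ matrices whose $dN^2$ entries are independent copies of a complex random variable $\bx$ such that
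\begin{equation}\label{ass}
\dE[\bx]=0,\qquad \dE\big[|\bx|^2\big]=1 .
\end{equation}
For a word $w=a_1\cdots a_k$ in the alphabet $[d]=\{1,\dots,d\}$, write $|w|=k$ and $X_w=X_{a_1}\cdots X_{a_k}$. The \emph{joint spectral radius} of Rota and Strang \cite{RS} is
\begin{equation}\label{jsr}
\jsr(X_1,\dots,X_d):=\lim_{k\to\infty}\max_{|w|=k}\|X_w\|_{\HS}^{1/k}=\sup_{|w|\geq1}\rho(X_w)^{1/|w|}.
\end{equation}
Here $\rho$ is the spectral radius, the Hilbert--Schmidt norm could be replaced by any other norm, and the second equality is the Berger--Wang theorem \cite{BW}. This number governs the stability of a linear system that may switch in any way among the $d$ matrices. In general it can be much larger than $\max_a\rho(X_a)$, and whether it is at most one is undecidable \cite{BT}; see \cite{Jungers} for background.

For a single matrix the behavior as $N\to\infty$ is known. The circular law \cite{TV} gives $\rho(X_1)\geq(1-\delta)\sqrt N$ with high probability, that is, with probability tending to one, for every $\delta>0$. The matching upper bound was obtained by Geman \cite{Geman}, and by Bai and Yin \cite{BY} under a fourth moment assumption. Bordenave, Caputo, Chafa\"i and Tikhomirov \cite{BCCT} conjectured that \eqref{ass} suffices, and proved this for symmetric entries with $2+\veps$ moments. Their conjecture was settled by Bordenave, Chafa\"i and Garc\'ia-Zelada \cite{BCG} through the characteristic polynomial. Variance profiles are treated in \cite{AEK,HL,Han}, and prescribed products of independent matrices in \cite{COW,Han}. Each of these results concerns one matrix, or one product fixed in advance. In \eqref{jsr} the word has any length and is chosen after the matrices have been seen.

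We show that this freedom creates no outlier, and we determine how many matrices a given number of moments can support.

\begin{theorem}\label{main*}
Let $q\geq2$ be a real number, and let $d=d_N\geq1$.
\begin{enumerate}[1)]
\item Assume \eqref{ass}, $\dE[|\bx|^q]<\infty$, and $d=O(N^{q/2-1})$. Then, in probability,
\begin{equation}\label{limit}
\lim_{N\to\infty}\frac{\jsr(X_1,\dots,X_d)}{\sqrt N}=1 .
\end{equation}
In particular, for bounded $d$ this holds under \eqref{ass} alone.
\item If $d/N^{q/2-1}$ is unbounded, then \eqref{limit} fails for some $\bx$ satisfying \eqref{ass} and $\dE[|\bx|^q]<\infty$. If $d\geq N^{q/2-1+\veps}$ for some $\veps>0$, then \eqref{limit} fails for every $\bx$ satisfying \eqref{ass} and $\dE[|\bx|^q]=\infty$.
\end{enumerate}
\end{theorem}

Thus the fourth moment, which is superfluous for one matrix, is the right assumption for $N$ matrices.

For Gaussian entries and fixed $d$, \eqref{limit} follows from the strong convergence theorem of Haagerup and Thorbj{\o}rnsen \cite{HT}: every word of fixed length $k$ has operator norm at most $(k+1+o(1))N^{k/2}$. This argument is unavailable under \eqref{ass}, where the norm of a single $X_a/\sqrt N$ may be $N^{1/2-o(1)}$. One has to reach words whose length is a large multiple of $\log N$. Their number is a large power of $N$, far too large for a union bound based on second moments. Nor is there a single characteristic polynomial to which the argument of \cite{BCG} could be applied. The next example shows that switching can indeed exploit the large entries.

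\begin{proposition}\label{perm}
Assume \eqref{ass} and $\liminf_{t\to\infty}t^{\alpha}\dP(|\bx|\geq t)>0$ for some $\alpha\in(2,4)$. There are deterministic permutation matrices $P_1,P_2$ such that, for every $\beta<2/\alpha-1/2$, one has $\jsr(X_1/\sqrt N,P_1,P_2)\geq2^\beta$ with high probability.
\end{proposition}

Each of these three matrices has spectral radius $1+o(1)$, and $X_1Q$ has the law of $X_1$ for every fixed product $Q$ of the permutations.

The upper bound in Theorem \ref{main*} is a special case of a non-asymptotic estimate, in which the entries need not have a common law. Let $q\geq2$ and $B\geq1$. Consider $N\times N$ matrices $X_1,\dots,X_d$ with centered entries, and let $S_a$ be the matrix of variances $S_a(i,j)=\dE[|X_a(i,j)|^2]$. Assume the following.
\begin{enumerate}[(H1)]
\item If $q>2$, the $dN^2$ entries are independent. If $q=2$, we only ask that the $N^2$ vectors $(X_a(i,j))_{a\in[d]}$ be independent.
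\item $d\leq BN^{q/2-1}$, and $\dE[|X_a(i,j)|^q]\leq B$ for all $a,i,j$.
\item $S_w(i,j)\leq BN^{|w|-1}$ for all $i,j$ and all nonempty words $w$.
\end{enumerate}
The last condition holds in particular if all variances are at most one. Define
\begin{equation}\label{eta}
\eta:=\max_{a,i,j}\dE\Big[|X_a(i,j)|^q\,\ind_{|X_a(i,j)|>N^{1/20}}\Big].
\end{equation}

\begin{theorem}\label{main}
For all $q\geq2$, $B\geq1$ and $\delta>0$, there are $\kappa=\kappa(q)>0$ and $C=C(q,B,\delta)$ such that under \textup{(H1)--(H3)}, with probability at least $1-C(\sqrt\eta+N^{-\kappa})$,
\begin{equation}\label{mainbound}
\|X_w\|_{\HS}\leq N^{3/4}\big((1+\delta)\sqrt N\big)^{|w|}\qquad\text{for all words }w .
\end{equation}
\end{theorem}

For $d=1$ and $q=2$ this gives a proof of the conjecture of \cite{BCCT} that uses no determinant. With $2+\veps$ moments, it replaces the probability bound $C(\log N)^{-2}$ of \cite{BCCT} by a negative power of $N$, without symmetry.

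We record two consequences. May \cite{May} argued that a large system $\dot v=(-\mu+N^{-1/2}X)v$, with random interactions of standard deviation $\sigma$, is stable when $\sigma<\mu$. Randomly fluctuating interactions have been studied in the physics literature, see for instance \cite{Ferraro}. We obtain May's criterion for all time dependences at once, within any finite dimensional family of interactions.

\begin{corollary}\label{may}
Let $(\bx_1,\dots,\bx_\ell)$ be a centered square integrable random vector, and let the vectors $(X_a(i,j))_{a\in[\ell]}$ be independent copies of it. For $u\in\dC^\ell$ put $X(u)=\sum_au_aX_a$ and $\sigma(u)^2=\dE[|\sum_au_a\bx_a|^2]$. For every $\delta>0$ the following holds with high probability. For all locally integrable $u:[0,\infty)\to\dC^\ell$ and $\mu:[0,\infty)\to\mathbb R$, every solution of
\[
\dot v(t)=\big(-\mu(t)+N^{-1/2}X(u(t))\big)v(t)
\]
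satisfies, for all $t\geq0$,
\[
\|v(t)\|_2\leq N^{3/4}\exp\Big(\int_0^t\big[(1+\delta)\sigma(u(s))-\mu(s)\big]ds\Big)\|v(0)\|_2 .
\]
\end{corollary}

The function $u$ may depend on the matrices and on the solution itself. By the circular law, the exponent is already sharp for constant $u$.

\begin{corollary}\label{profile}
Let $\bx$ and $d$ be as in Theorem \ref{main*}, part \textup{1)}. Let the entries $X_a(i,j)$ be independent and distributed as $\sqrt{S_a(i,j)}\,\bx$, where all $S_a(i,j)$ lie between two fixed positive constants. For every $\delta>0$, with high probability,
\[
\jsr(X_1,\dots,X_d)\leq(1+\delta)\sqrt{\jsr(S_1,\dots,S_d)} .
\]
\end{corollary}

We do not prove a matching lower bound for general profiles.

\subsection{Overview of the proof}

As in \cite{BCCT}, the point is that a large entry is harmful only if it closes a cycle of large weight. We measure this with the resolvent, and avoid enumerating the cycles.

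Here is the mechanism for one matrix $A$ and one spectral parameter $\lambda$. Let $R=(\lambda-A)^{-1}$. Adding a number $z$ to the entry $(i,j)$ of $A$ changes $R_{kl}$ into
\begin{equation}\label{SM}
R_{kl}+R_{ki}\,\frac{z}{1-R_{ji}z}\,R_{jl}.
\end{equation}
The product $R_{ji}z$ is the total weight of the cycles closed by $z$. Suppose that $(i,j)$ is uniform and that $z$ is centered, with variance $\gamma$. Put $\Phi=\sum_{k,l}|R_{kl}|^2$. The event $|R_{ji}z|>1/2$ has probability at most $4\gamma\Phi/N^2$. Outside this event, expanding \eqref{SM} to second order shows that $\Phi$ increases on average by $O(\gamma\Phi^2/N^2)$. Adding a variance $\eta/N$ to every entry takes steps whose variances $\gamma$ sum to $\eta N$. If initially $\Phi=O(N)$, then both the relative growth of $\Phi$ and the probability of ever closing a heavy cycle are $O(\eta)$. One can therefore start from a truncated matrix, for which the method of moments is easy, and restore the tails at a small cost.

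This computation uses little about complex numbers. It needs a submultiplicative norm that admits a second order expansion. We run it in an algebra of noncommutative polynomials, where one resolvent records all the products $X_w$. The norm is a weighted $\ell^p$ norm over words, as in the $p$-radius of a family of matrices \cite{Protasov}, with $p$ so large that $d^{1/p}$ is close to one.

When $q>2$, two changes are needed. The potential must use $q$-th powers, and it must also control the rows and columns of $R$. Moreover $p$ is now of order $\log N$, and losing a power of $p$ would spoil the optimal range of $d$. Lemma \ref{smooth} puts all the dependence on $p$ in front of the variance of the tails, which is polynomially small.

Following a potential function of the resolvent along rank one updates is an idea from the Hermitian setting \cite{BSS,SV,CT}. Lemma \ref{smooth} is a variant of the smoothness estimates behind Rosenthal type inequalities in Banach spaces \cite{Pinelis}.

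Section \ref{combi} contains the path counting for truncated entries. Section \ref{stat} studies one update of the resolvent. Theorem \ref{main} is proved in Section \ref{mainproof}, and the other statements in Section \ref{others}.

\subsection*{Conventions}
In Sections \ref{combi}--\ref{mainproof} we assume (H1)--(H3). Constants $C$ depend only on $q,B,\delta$ and may change from line to line. We may assume that $N$ is larger than such a constant, and that $\eta\leq1$. Set
\[
r=\sqrt{1+\delta},\qquad M=N^{1/20},\qquad K=\lceil(\log N)^2\rceil,\qquad \eta_\gamma=\eta M^{\gamma-q}.
\]
Let $p$ be the smallest even integer larger than $q$ such that
\begin{equation}\label{defp}
d^{1/p}\leq\sqrt r\quad\text{if }q=2,\qquad (dN^2)^{1/p}\leq\sqrt r\quad\text{if }q>2 .
\end{equation}
Thus $p\leq C$ if $q=2$, and $p\leq C\log N$ if $q>2$. Finally, $\kappa=1/4$ if $q=2$, and $\kappa=\min\{1/4,(q-2)/200\}$ if $q>2$.

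\section{Counting paths}\label{combi}

We need one combinatorial estimate. Factors polynomial in the length of the word will be harmless, so a crude count is enough.

\begin{lemma}[Entries of a word]\label{paths}
Let $Y_1,\dots,Y_d$ be $N\times N$ matrices such that the vectors $(Y_a(i,j))_{a\in[d]}$ are independent and centered, with $|Y_a(i,j)|\leq2M$ and $\dE[|Y_a(i,j)|^2]\leq S_a(i,j)$. For every word $w$ of length $2\leq k\leq K$ and all $i,j$,
\[
\dE\big[|Y_w(i,j)|^p\big]\leq2(Bpk)^pN^{p(k-1)/2}.
\]
\end{lemma}

\begin{proof}
Expand the left side as a sum over $p$-tuples of paths of length $k$ from $i$ to $j$. A tuple contributes only if each directed edge that it uses is used at least twice, and we consider only such tuples. Two tuples have the same \emph{type} if they differ by a permutation of $[N]$ fixing $i$ and $j$.

A \emph{position} is a pair formed by one of the $p$ paths and a time in $\{1,\dots,k-1\}$. There are $n=p(k-1)$ positions. A visited vertex is \emph{regular} if it differs from $i,j$ and is occupied by exactly two positions, which we call partners. A position is regular if its vertex is. Let $b$ be the number of irregular positions. There are $(n-b)/2$ regular vertices. A visited vertex outside $\{i,j\}$ is occupied at least twice, so there are at most $b/3$ irregular vertices outside $\{i,j\}$.

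The two steps entering a regular vertex use the same edge, and so do the two steps leaving it. Hence the regular vertices are arranged in \emph{chains} $(v_0,\dots,v_{m+1})$, $m\geq1$, where $v_1,\dots,v_m$ are regular and $v_0,v_{m+1}$ are not. Each chain is traversed exactly twice, from end to end. The first regular position of a traversal is either the first position of a path or the successor of an irregular position. So there are at most $p+b$ traversals.

Fix a type, and fix the labels of its irregular vertices. Suppose that the two traversals of a chain read the subwords $u$ and $u'$ of $w$. An edge $e$ of the chain, read with letters $a$ and $a'$, contributes at most $\sqrt{S_a(e)S_{a'}(e)}$ to the expectation. Summing over all $v_1,\dots,v_m\in[N]$, the Cauchy--Schwarz inequality and (H3) bound the contribution of the chain by
\[
\sqrt{S_u(v_0,v_{m+1})\,S_{u'}(v_0,v_{m+1})}\leq BN^m .
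\]
Since $k\geq2$, each step outside the chains starts or ends at an irregular position. There are thus at most $2b$ such steps. Summing also over the labels of the irregular vertices, the type contributes at most
\[
B^{p+b}(2M)^{2b}N^{(n-b)/2+b/3}.
\]

It remains to count the types with a given $b$. There are at most $n^b$ choices for the set of irregular positions. For each of these positions we record whether its vertex is $i$ or $j$, and otherwise the first position with the same vertex. This gives at most $(n+2)^b$ choices. We then record the partner of the first regular position of each traversal, in at most $n^{p+b}$ ways. This determines all other partners, and hence the type. Therefore
\[
\dE\big[|Y_w(i,j)|^p\big]\leq(Bn)^pN^{n/2}\sum_{b\geq0}\big(4BM^2(n+2)^3N^{-1/6}\big)^b .
\]
Since $M^2=N^{1/10}$ and $n\leq C(\log N)^3$, the series is at most $2$.
\end{proof}

\section{Statistics of the resolvent}\label{stat}

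\subsection{An algebra of words}

Let $\cA$ be the space of formal sums $f=\sum_{|w|\leq K}f_ww$ with complex coefficients. The product is concatenation, words longer than $K$ being discarded. The empty word is the unit $1$. A matrix over $\cA$, of any shape, is a sum $F=\sum_wF_ww$ with complex matrices $F_w$. Define
\[
|F|:=\sum_w\|F_w\|_{\HS}\,w\in\cA,\qquad
\|F\|:=\Big(\sum_w\omega_w^p\,\|F_w\|_{\HS}^p\Big)^{1/p},\qquad\omega_w:=7(|w|+1)^2 .
\]
In particular $\|1\|=7$, and $\|a\|=28$ for each letter $a$. For elements of $\cA$ with nonnegative coefficients, $f\preceq g$ means that $f_w\leq g_w$ for all $w$. The product and the norm are monotone for this order, and $F$ has the same norm as $|F|$.

\begin{lemma}\label{algebra}
One has $|FG|\preceq|F||G|$ and $\|FG\|\leq\|F\|\|G\|$. If $F$ is partitioned into blocks $F^{(m)}$, then $\|F\|^2\leq\sum_m\|F^{(m)}\|^2$.
\end{lemma}

\begin{proof}
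The first claim holds because the Hilbert--Schmidt norm is submultiplicative. The last one is the triangle inequality in $\ell^{p/2}$. For the second, let $\varphi_k$ and $\psi_k$ be the $\ell^p$ norms of $(|F|_w)_{|w|=k}$ and $(|G|_w)_{|w|=k}$. A word has only one factorization with a prefix of given length. So the corresponding norm for $FG$ is at most $\sum_j\varphi_j\psi_{k-j}$. Using $(k+1)^2\leq2(j+1)^2+2(k-j+1)^2$ and Young's convolution inequality, we get
\[
\|FG\|\leq2\|F\|\sum_k\psi_k+2\|G\|\sum_k\varphi_k\leq\frac47\cdot\frac{\pi^2}{6}\,\|F\|\|G\|\leq\|F\|\|G\| .\qedhere
\]
\end{proof}

For a random matrix $H$ over $\cA$, let $\Sigma(H)\in\cA$ be the element with coefficients $(\dE[|H|_w^2])^{1/2}$. Minkowski's inequality in $\ell^{p/2}$ gives
\begin{equation}\label{mink}
\|\Sigma(H)\|^2\leq\dE\big[\|H\|^2\big].
\end{equation}

\begin{lemma}[Smoothness]\label{smooth}
Let $F$ be a fixed matrix over $\cA$, and let $H$ be a random one of the same shape with $\dE[\|H\|^q]<\infty$. For every $\theta\in(0,1]$,
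\begin{align*}
\dE\big[\|F+H\|^q\big]\leq{}&\|F\|^q+q\|F\|^{q-1}\|\dE H\|\\
&+qp(1+\theta)^p\|F\|^{q-2}\|\Sigma(H)\|^2+(2/\theta)^q\,\dE\big[\|H\|^q\big].
\end{align*}
\end{lemma}

\begin{proof}
For vectors $x,y$ in a Euclidean space, put
\[
Q(x,y)=|x|^{p-2}\big(|x|^2+p\operatorname{Re}\langle x,y\rangle+p^2(1+\theta)^p|y|^2\big)\geq0 .
\]
If $|y|\leq\theta|x|$, Taylor's formula gives $|x+y|^p\leq Q(x,y)$. Otherwise $|x+y|\leq2|y|/\theta$. With $W=\sum_w\omega_w^p\,Q(F_w,H_w)$, we obtain $\|F+H\|^p\leq W+(2\|H\|/\theta)^p$. The function $t\mapsto t^{q/p}$ is subadditive and concave, so
\[
\dE\big[\|F+H\|^q\big]\leq(\dE W)^{q/p}+(2/\theta)^q\,\dE\big[\|H\|^q\big].
\]
If $F=0$, then $W=0$ and we are done. In general, H\"older's inequality gives
\[
\dE W\leq\|F\|^p+p\|F\|^{p-1}\|\dE H\|+p^2(1+\theta)^p\|F\|^{p-2}\|\Sigma(H)\|^2 .
\]
It remains to bound $t^{q/p}$ by its tangent at $t=\|F\|^p$.
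\end{proof}

\subsection{The potential}

The \emph{resolvent} of a tuple $A_1,\dots,A_d$ of complex $N\times N$ matrices is the following matrix over $\cA$:
\begin{equation}\label{res}
R=\Big(\mathrm{Id}-\frac1{r\sqrt N}\sum_{a\in[d]}A_a\,a\Big)^{-1}=\sum_{|w|\leq K}(r\sqrt N)^{-|w|}A_w\,w .
\end{equation}
For $I,J\subset[N]$, $R_{IJ}$ is the corresponding submatrix. We write $i$ for $\{i\}$ and $\bullet$ for $[N]$. Put
\[
\Phi=\sum_{i,j}\|R_{ij}\|^q,\qquad\Lambda=\sum_i\big(\|R_{i\bullet}\|^q+\|R_{\bullet i}\|^q\big),
\]
and define the potential
\[
\Psi(R):=\begin{cases}\Phi&\text{if }q=2,\\ \Phi+(\log N)^{-q}\Lambda&\text{if }q>2.\end{cases}
\]
For $L\geq1$, let $\Gamma=L^{1/q}\log N$. Then
\begin{equation}\label{total}
\Psi(R)\leq LN\quad\Longrightarrow\quad\|R\|\leq\Gamma\sqrt N .
\end{equation}
Indeed, Lemma \ref{algebra} gives $\|R\|^2\leq\Phi$ if $q=2$, and $\|R\|^2\leq\sum_i\|R_{i\bullet}\|^2\leq N^{1-2/q}\Lambda^{2/q}$ if $q>2$.

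\begin{lemma}[Initial value]\label{initial}
Let $Y_1,\dots,Y_d$ be as in Lemma \ref{paths}, and assume also that $\dE[|Y_a(i,j)|^q]\leq B$. Their resolvent satisfies $\dE[\Psi(R)]\leq CN$.
\end{lemma}

\begin{proof}
Write $R=\mathrm{Id}+U+V$, where $U$ collects the words of length one and $V$ the longer words. It suffices to treat each part separately, and $\Psi(\mathrm{Id})\leq CN$.

Since $p\geq q$, assumption (H2) gives
\[
\dE\big[\|U_{ij}\|^q\big]\leq28^qN^{-q/2}\sum_a\dE\big[|Y_a(i,j)|^q\big]\leq C/N .
\]
The average $N^{-1}\sum_j|Y_a(i,j)|^2$ has mean at most $B$ and is bounded by $4M^2$. By Hoeffding's inequality it exceeds $B+1$ with probability at most $\exp(-N^{4/5}/8)$. Its moment of order $p/2$ is therefore at most $C^p$. As $d\leq r^{p/2}$, we get $\dE[\|U_{i\bullet}\|^p]\leq C^p$, and likewise for columns. Hence $\dE[\Psi(U)]\leq CN$.

By Lemma \ref{paths} and $d\leq r^{p/2}$,
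\[
\dE\big[\|V_{ij}\|^p\big]\leq2\Big(\frac{7Bp}{\sqrt N}\Big)^p\sum_{k\geq2}\big((k+1)^3r^{-k/2}\big)^p\leq\Big(\frac{Cp}{\sqrt N}\Big)^p .
\]
The entries of $V$ thus contribute at most $Cp^qN^{2-q/2}$. This is at most $CN$, because $p\leq C$ if $q=2$ and $p\leq C\log N$ if $q>2$. Finally, Lemma \ref{algebra} and Minkowski's inequality give $\dE[\|V_{i\bullet}\|^p]\leq(Cp)^p$, and likewise for columns. These contribute at most $(\log N)^{-q}\,Cp^qN\leq CN$.
\end{proof}

\subsection{One random update}

A \emph{site} indexes one of the independent variables in (H1). If $q>2$, it is a triple $(a,i,j)$ and carries one entry. If $q=2$, it is a pair $(i,j)$ and carries a vector of $d$ entries. For such a vector $x$ we write $|x|=\max_a|x_a|$. Let $\cS$ be the set of sites, and put
\[
T:=2N|\cS| .
\]

Fix a tuple of matrices, with resolvent $R$. A \emph{random update} chooses a site $s\in\cS$ uniformly and adds a random increment $\Delta$ to its value. We require that
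\begin{equation}\label{incr}
\dE_s[\Delta]=0,\qquad\dE_s\big[|\Delta|^\gamma\big]\leq C\eta_\gamma/N\quad\text{for }\gamma\in\{2,q\},
\end{equation}
where $\dE_s$ is the expectation given the site. Note that $T\,\dE=2N\sum_s\dE_s$.

Let $(i,j)$ be the location of $s$. The update adds an element $z\in\cA$ to the entry $(i,j)$ of $(r\sqrt N)^{-1}\sum_aA_a\,a$. Explicitly, $z=\Delta a/(r\sqrt N)$ if $s=(a,i,j)$, and $z=\sum_a\Delta_aa/(r\sqrt N)$ if $q=2$. In both cases
\begin{equation}\label{zmom}
N\,\dE_s\big[\|z\|^\gamma\big]\leq C\eta_\gamma N^{-\gamma/2}\quad\text{for }\gamma\in\{2,q\}.
\end{equation}
We call the update \emph{good} if the event $\cG=\{\|R_{ji}\|\|z\|\leq1/2\}$ occurs.

\begin{proposition}[Main estimate]\label{drift}
Suppose that $\Psi(R)\leq LN$, where $1\leq L\leq N^\kappa$. Let $R'$ be the resolvent after a random update. Then
\[
\dP(\cG^c)\leq\frac{C\eta L}{T},\qquad\dE\big[\Psi(R')\ind_{\cG}\big]\leq\Psi(R)+\frac{C(1+\eta L^2)N}{T}.
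\]
\end{proposition}

\begin{proof}
There are at most $d$ sites at each location. By Markov's inequality, \eqref{zmom} and (H2),
\[
T\,\dP(\cG^c)\leq Cd\,\eta N^{-q/2}\,\Phi\leq C\eta L .
\]

For the second bound we use the resolvent expansion
\[
R'=R+R_{\bullet i}\,\zeta\,R_{j\bullet},\qquad\zeta=z\sum_{m\geq0}(R_{ji}z)^m .
\]
The sum is finite because $z$ has no constant term. Let $\xi=\zeta$ on $\cG$, and $\xi=z$ on $\cG^c$. Then
\begin{equation}\label{xi}
\|\xi\|\leq2\|z\|,\qquad\xi-z=zR_{ji}\,\xi\,\ind_{\cG}.
\end{equation}
The potential is a weighted sum of terms $\|F\|^q$, where $F=R_{IJ}$ is an entry, a row or a column. On $\cG$ this block becomes $F+H$, with $H=R_{Ii}\,\xi\,R_{jJ}$. It is therefore enough to bound the weighted sum of the quantities $\dE[\|F+H\|^q]$, which we do with Lemma \ref{smooth}. Since $\dE_s[z]=0$,
\begin{equation}\label{meanH}
\dE H=\dE\big[R_{Ii}(\xi-z)R_{jJ}\big].
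\end{equation}

\smallskip
\emph{The $q$-th moment term.} By \eqref{zmom}, \eqref{xi} and (H2),
\[
T\,\dE\big[\|H\|^q\big]\leq\frac{C\eta}{N}\sum_i\|R_{Ii}\|^q\sum_j\|R_{jJ}\|^q .
\]
The right side sums to $C\eta\Phi^2/N$ over all entries $F$, and to $C\eta\Phi\Lambda/N$ over all rows and columns. Its weighted sum is thus at most
\begin{equation}\label{jump}
C\eta\,\Phi\,\Psi(R)/N\leq C\eta L^2N .
\end{equation}

\smallskip
\emph{The case $q=2$.} Take $\theta=1$. Since $p\leq C$, the variance term in Lemma \ref{smooth} is also controlled by \eqref{jump}, thanks to \eqref{mink}. For $F=R_{kl}$, \eqref{zmom}--\eqref{meanH} give
\[
T\|\dE H\|\leq\frac{C\eta}{N}\sum_{i,j}\|R_{ki}\|\|R_{ji}\|\|R_{jl}\| .
\]
By the Cauchy--Schwarz inequality,
\[
\sum_{i,j,k,l}\big(\|R_{kl}\|\|R_{ji}\|\big)\big(\|R_{ki}\|\|R_{jl}\|\big)\leq\Phi^2 .
\]
Hence $T\sum_F\|F\|\|\dE H\|\leq C\eta L^2N$. This proves the proposition for $q=2$.

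\smallskip
\emph{The case $q>2$.} Now the sums over sites must be performed before taking norms. We first find a majorant of the geometric series that does not depend on the site. For $s=(a,i,j)$, write $z=\beta a$ with $\beta\in\dC$, so that $\cG=\{56|\beta|\|R_{ji}\|\leq1\}$. Put
\[
g^{(s)}=\sum_{m\geq0}\Big(\frac{|R_{ji}|\,a}{56\|R_{ji}\|}\Big)^m ,
\]
with $g^{(s)}=1$ if $R_{ji}=0$. Then $\|g^{(s)}\|\leq8$. Let $g$ be the coefficientwise maximum of the $g^{(s)}$ over $s\in\cS$, and let $e=\sum_{a\in[d]}a$. By \eqref{defp},
\[
\|g\|\leq8(dN^2)^{1/p}\leq C,\qquad\|e\|=28\,d^{1/p}\leq C .
\]
Whether or not $\cG$ occurs, we have
\begin{equation}\label{major}
|\xi|\preceq|\beta|\,a\,g,\qquad|\xi-z|\preceq|\beta|^2\,a\,|R_{ji}|\,a\,g .
\end{equation}

Set $D=N^{-1/2}\|R_{I\bullet}\|\|R_{\bullet J}\|$. By \eqref{zmom}, \eqref{meanH} and \eqref{major},
\[
T\,|\dE H|\preceq\frac{C\eta_2}{N}\sum_{i,j}|R_{Ii}|\,e\,|R_{ji}|\,e\,g\,|R_{jJ}|
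\preceq\frac{C\eta_2}{N}\,|R_{I\bullet}|\,e\,|R|\,e\,g\,|R_{\bullet J}| .
\]
The last step is the Cauchy--Schwarz inequality in $(i,j)$, applied to each factorization of each word. With \eqref{total} we obtain
\begin{equation}\label{mean}
T\|\dE H\|\leq C\eta_2\,\Gamma D .
\end{equation}
A word $w$ has at most $K^2$ factorizations $w=uavu'$ in which $a$ is a letter. So \eqref{major} and the Cauchy--Schwarz inequality give
\begin{align*}
T\,\dE\big[|H|_w^2\big]&\leq\frac{CK^2\eta_2}{N}\sum_{w=uavu'}\ \sum_{i,j}|R_{Ii}|_u^2\;g_v^2\;|R_{jJ}|_{u'}^2\\
&=\frac{CK^2\eta_2}{N}\sum_{w=uavu'}|R_{I\bullet}|_u^2\;g_v^2\;|R_{\bullet J}|_{u'}^2
\leq\frac{CK^2\eta_2}{N}\,\big(|R_{I\bullet}|\,e\,g\,|R_{\bullet J}|\big)_w^2 .
\end{align*}
No factor $d$ appears here, because the factorization determines the letter of the site. It follows that
\begin{equation}\label{var}
T\|\Sigma(H)\|^2\leq CK^2\eta_2\,D^2 .
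\end{equation}

Both $\|F\|^{q-1}D$ and $\|F\|^{q-2}D^2$ are at most $\|F\|^q+D^q$. Recall that $\Lambda\leq\Gamma^qN$. The sum of $D^q$ over all entries is at most $N^{-q/2}\Lambda^2\leq\Gamma^{2q}N$. By \eqref{total}, its sum over all rows and columns is at most $\Gamma^q\Lambda\leq\Gamma^{2q}N$. Also $\Psi(R)\leq\Gamma^{2q}N$. By \eqref{mean} and \eqref{var}, the weighted sum of the mean and variance terms in Lemma \ref{smooth}, multiplied by $T$, is therefore at most
\begin{equation}\label{diff}
Cp(1+\theta)^pK^2\eta_2\,\Gamma^{2q+1}N .
\end{equation}
Let $\veps=q-2$. Since $p\leq C\log N$, we can choose $\theta\in(0,1]$ depending only on $q,B,\delta$ such that $(1+\theta)^p\leq N^{\veps/60}$. Moreover $\eta_2\leq N^{-\veps/20}$, and
\[
\Gamma^{2q+1}\leq L^3(\log N)^{2q+1}\leq N^{\veps/60}(\log N)^{2q+1}.
\]
Thus \eqref{diff} is at most $CN$. The factor $(2/\theta)^q$ in front of \eqref{jump} is a constant, and the proposition follows.
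\end{proof}

\section{Proof of Theorem \ref{main}}\label{mainproof}

We first connect each site variable to a bounded one by a martingale with small increments.

\begin{lemma}\label{slow}
Let $x$ be the variable carried by a site. There is a martingale $(x_m,\cF_m)_{0\leq m\leq N}$ such that $|x_0|\leq2M$, $x_N$ has the law of $x$, and, for $1\leq m\leq N$ and $\gamma\in\{2,q\}$,
\[
\dE\big[|x_m-x_{m-1}|^\gamma\mid\cF_{m-1}\big]\leq C\eta_\gamma/N .
\]
\end{lemma}

\begin{proof}
Let $\pi=\dP(|x|>M)$, which is at most $1/2$. If $\pi=0$, take a constant martingale. Otherwise let $y,y',\nu$ be independent, with the following laws: $y$ is distributed as $x$ given $|x|\leq M$; $y'$ is distributed as $x$ given $|x|>M$; and $\dP(\nu=m)=\pi/N$ for $m\in[N]$, while $\dP(\nu=\infty)=1-\pi$. By \eqref{eta}, and since $d\leq B$ when $q=2$,
\begin{equation}\label{tail}
\pi\,\dE\big[|y'|^\gamma\big]\leq C\eta_\gamma\qquad\text{for }1\leq\gamma\leq q .
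\end{equation}
Set $x_N=y'$ if $\nu<\infty$, and $x_N=y$ otherwise. Let $\cF_m$ reveal $y$ and whether $\nu\leq m$, together with $\nu$ and $y'$ if $\nu\leq m$. Put $x_m=\dE[x_N\mid\cF_m]$. Then $x_0=(1-\pi)y+\pi\dE[y']$, so $|x_0|\leq2M$ by \eqref{tail}.

On $\{\nu<m\}$ the increment at time $m$ is zero. On $\{\nu\geq m\}$, given $\cF_{m-1}$, the event $\nu=m$ has probability at most $2\pi/N$, and then $x_m=y'$. If instead $\nu>m$, then $x_m$ equals an $\cF_{m-1}$-measurable convex combination $v$ of $y$ and $\dE[y']$. Note that $|v|\leq\dE|y'|$. Thus, on $\{\nu\geq m\}$,
\[
\dE\big[|x_m-x_{m-1}|^\gamma\mid\cF_{m-1}\big]\leq2^\gamma\,\dE\big[|x_m-v|^\gamma\mid\cF_{m-1}\big]\leq4^\gamma\,\frac{2\pi}{N}\,\dE\big[|y'|^\gamma\big],
\]
and we conclude by \eqref{tail}.
\end{proof}

Attach such a martingale to every site, independently. The initial values form matrices $Y_1,\dots,Y_d$. By Jensen's inequality they satisfy the assumptions of Lemma \ref{initial}.

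At each time $t=1,\dots,T$, choose a site uniformly, independently of everything else, and advance its martingale by one step. If that martingale has already made $N$ steps, do nothing. Given the past, this is a random update in the sense of \eqref{incr}. Let $R_t$ be the resolvent at time $t$.

The number of times a given site is chosen is binomial with mean $2N$. By Chernoff's bound, all martingales have finished at time $T$, except with probability at most $|\cS|e^{-N/4}$. We realize $X_1,\dots,X_d$ as their terminal values. Outside this exceptional event, $R_T$ is then the resolvent of $X_1,\dots,X_d$.

Take $L=\min\{\eta^{-1/2},N^\kappa\}$, so that $\eta L^2\leq1$. Let $\tau$ be the first time $t\in\{0,\dots,T\}$ at which $\Psi(R_t)>LN$ or the $t$-th update is not good. Set $\tau=\infty$ if there is no such time. Define
\[
Z_t=\Psi(R_{t\wedge\tau})\,\ind_{\{\text{all updates up to time }t\wedge\tau\text{ are good}\}} .
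\]
Lemma \ref{initial} gives $\dE[Z_0]\leq CN$, and Proposition \ref{drift} gives $\dE[Z_{t+1}]\leq\dE[Z_t]+CN/T$. Hence $\dE[Z_T]\leq CN$. If $\tau\leq T$, then either $Z_T>LN$, or the update at time $\tau$ is not good. Markov's inequality and the first bound in Proposition \ref{drift} yield
\[
\dP(\tau\leq T)\leq\frac CL+C\eta L\leq C\big(\sqrt\eta+N^{-\kappa}\big).
\]

Suppose that $\tau=\infty$ and that all martingales have finished. By \eqref{total} and $\kappa\leq1/4$, we have $\|R_T\|\leq N^{5/8}\log N\leq N^{3/4}$. Reading off the coefficients in \eqref{res},
\[
\|X_w\|_{\HS}\leq N^{3/4}(r\sqrt N)^{|w|}\qquad\text{whenever }|w|\leq K .
\]
Cut an arbitrary word into pieces of length $K$ and one shorter piece. Since $N^{3/4}\leq r^K$, submultiplicativity gives $\|X_w\|_{\HS}\leq N^{3/4}(r^2\sqrt N)^{|w|}$. This is \eqref{mainbound}, and Theorem \ref{main} is proved. \qed

\section{Consequences and optimality}\label{others}

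\begin{proof}[Proof of Theorem \ref{main*}, part \textup{1)}]
Assumptions (H1)--(H3) hold with a constant $B$, and $\eta\to0$ by dominated convergence. Theorem \ref{main} gives $\jsr(X_1,\dots,X_d)\leq(1+\delta)\sqrt N$ with high probability. The lower bound follows from $\jsr(X_1,\dots,X_d)\geq\rho(X_1)$ and the circular law \cite{TV}: under \eqref{ass}, the empirical eigenvalue distribution of $X_1/\sqrt N$ converges in probability to the uniform law on the unit disc.
\end{proof}

\begin{proof}[Proof of Corollary \ref{may}]
The function $\sigma$ is a seminorm on $\dC^\ell$, and almost surely $X(u)=0$ for all $u$ in its kernel. Choose a fine finite net $u^1,\dots,u^d$ of its unit ball modulo the kernel. Then, modulo the kernel, every $u$ can be written as $\sum_ac_au^a$ with $\sum_a|c_a|\leq\sqrt{1+\delta}\,\sigma(u)$. Apply Theorem \ref{main} to $X(u^1),\dots,X(u^d)$, with $q=2$ and with $\sqrt{1+\delta}$ in place of $1+\delta$. By multilinearity, with high probability,
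\[
\|X(u_1)\cdots X(u_k)\|_{\HS}\leq N^{3/4}\prod_{j=1}^k\big((1+\delta)\sqrt N\,\sigma(u_j)\big)
\]
for all $k\geq0$ and all $u_1,\dots,u_k\in\dC^\ell$. Insert this bound into the series
\[
v(t)=e^{-\int_0^t\mu}\sum_{k\geq0}N^{-k/2}\int_{t>t_1>\dots>t_k>0}X(u(t_1))\cdots X(u(t_k))\,v(0)\,dt_1\cdots dt_k .
\]
The resulting series is the stated exponential.
\end{proof}

\begin{proof}[Proof of Corollary \ref{profile}]
The ratio $\jsr(S_1,\dots,S_d)/N$ is bounded above and below. After rescaling we may assume that it equals one, and that $c_1\leq S_a(i,j)\leq c_2$ for some positive constants. Let $w$ be nonempty. Two entries of $S_w$ in the same row or in the same column have ratio at most $c_2/c_1$. Therefore
\[
N^{|w|}\geq\rho(S_w)\geq N\min_{i,j}S_w(i,j)\geq(c_1/c_2)^2\,N\max_{i,j}S_w(i,j).
\]
So (H3) holds, and Theorem \ref{main} applies with $\eta\to0$.
\end{proof}

The remaining statements rest on the fact that a heavy loop creates an outlier.

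\begin{lemma}\label{loop}
Let $X$ be an $N\times N$ matrix with i.i.d.\ entries satisfying \eqref{ass}. For each $i$ there is an event $\cE_i$, determined by the entries other than $X(i,i)$ and of probability $1-o(1)$ uniformly in $i$, on which
\[
|X(i,i)|\geq3\sqrt N\quad\Longrightarrow\quad\rho(X)\geq|X(i,i)|-\sqrt N .
\]
\end{lemma}

\begin{proof}
Let $A=X/\sqrt N$. Let $A'$ be the matrix obtained by deleting row and column $i$. Let $u^\top$ and $v$ be that row and that column, without the diagonal entry. Define
\[
\cE_i=\Big\{\rho(A')<2,\ \ \sum_{k\geq0}2^{-k-1}|u^\top(A')^kv|<1\Big\}.
\]
By Theorem \ref{main}, with high probability $\|(A')^k\|_{\HS}\leq N^{3/4}(3/2)^k$ for all $k$. Given $A'$, the variable $u^\top(A')^kv$ has second moment $\|(A')^k\|_{\HS}^2/N^2$. So the series has conditional expectation at most $2N^{-1/4}$ on that event, and $\dP(\cE_i)\to1$.

On $\cE_i$, Schur's formula gives, for $|\lambda|\geq2$,
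\[
\det(\lambda-A)=\det(\lambda-A')\big(\lambda-A(i,i)-f(\lambda)\big),
\]
where $f$ is analytic and $|f|<1$. If $|A(i,i)|\geq3$, Rouch\'e's theorem provides an eigenvalue of $A$ within distance one of $A(i,i)$.
\end{proof}

We use the lemma as follows. Suppose that we have $n$ independent entries, each of which is large with probability $\pi$, and that $n\pi\to\infty$. Suppose that each comes with an event of probability $1-o(1)$, uniformly, which is independent of that entry. With high probability at least $n\pi/2$ of the entries are large. The number of large entries whose event fails has mean $o(n\pi)$. Hence, with high probability, some entry is large and its event holds.

\begin{proof}[Proof of Theorem \ref{main*}, part \textup{2)}]
Apply this observation to the $dN$ diagonal entries. Along any subsequence on which
\begin{equation}\label{crit}
dN\,\dP\big(|\bx|\geq3\sqrt N\big)\to\infty,
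\end{equation}
we have $\max_a\rho(X_a)\geq2\sqrt N$ with high probability, so that \eqref{limit} fails.

If $d/N^{q/2-1}$ is unbounded, choose $N_1<N_2<\cdots$ with $d_{N_k}\geq4^kN_k^{q/2-1}$. Let $\bx$ be real and symmetric, with mass $c\,2^{-k}N_k^{-q/2}$ on $\{\pm3\sqrt{N_k}\}$ for each $k\geq1$, where $c>0$ is small. Put the remaining mass on two opposite points, chosen so that the variance is one. Then $\dE[|\bx|^q]<\infty$, and \eqref{crit} holds along $(N_k)$.

If $\dE[|\bx|^q]=\infty$, the sequence $N^{q/2+\veps}\dP(|\bx|\geq3\sqrt N)$ is unbounded. So \eqref{crit} holds along a subsequence whenever $d\geq N^{q/2-1+\veps}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{perm}]
Consider the digraph on $\mathbb Z/N\mathbb Z$ with edges $i\to2i$ and $i\to2i+1$. All its in-degrees and out-degrees equal two, so its edges split into two permutations, with matrices $P_1,P_2$. Every vertex can be reached from every other in exactly $m=\lceil\log_2N\rceil$ steps. Thus, for each $(i,j)$, there is a deterministic product $Q_{ij}$ of $m$ of these matrices which maps the $i$-th basis vector to the $j$-th. The matrix $X_1Q_{ij}$ has i.i.d.\ entries, and its entry $(i,i)$ is $X_1(i,j)$.

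Fix $\beta'$ with $\max\{\beta,0\}<\beta'<2/\alpha-1/2$. Then $N^2\,\dP(|\bx|\geq N^{1/2+\beta'})\to\infty$. By Lemma \ref{loop} and the observation following it, with high probability there is a pair $(i,j)$ such that $\rho(X_1Q_{ij}/\sqrt N)\geq N^{\beta'}-1$. On this event the joint spectral radius is at least $(N^{\beta'}-1)^{1/(m+1)}$, which tends to $2^{\beta'}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AEK} J.~Alt, L.~Erd\H{o}s and T.~Kr\"uger, \emph{Spectral radius of random matrices with independent entries}, Probab. Math. Phys. \textbf{2} (2021).

\bibitem{BY} Z.~D.~Bai and Y.~Q.~Yin, \emph{Limiting behavior of the norm of products of random matrices and two problems of Geman--Hwang}, Probab. Theory Related Fields \textbf{73} (1986).

\bibitem{BSS} J.~Batson, D.~A.~Spielman and N.~Srivastava, \emph{Twice-Ramanujan sparsifiers}, SIAM J. Comput. \textbf{41} (2012).

\bibitem{BW} M.~A.~Berger and Y.~Wang, \emph{Bounded semigroups of matrices}, Linear Algebra Appl. \textbf{166} (1992).

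\bibitem{BT} V.~D.~Blondel and J.~N.~Tsitsiklis, \emph{The boundedness of all products of a pair of matrices is undecidable}, Systems Control Lett. \textbf{41} (2000).

\bibitem{BCCT} C.~Bordenave, P.~Caputo, D.~Chafa\"i and K.~Tikhomirov, \emph{On the spectral radius of a random matrix: an upper bound without fourth moment}, Ann. Probab. \textbf{46} (2018).

\bibitem{BCG} C.~Bordenave, D.~Chafa\"i and D.~Garc\'ia-Zelada, \emph{Convergence of the spectral radius of a random matrix through its characteristic polynomial}, Probab. Theory Related Fields \textbf{182} (2022).

\bibitem{CT} D.~Chafa\"i and K.~Tikhomirov, \emph{On the convergence of the extremal eigenvalues of empirical covariance matrices with dependence}, Probab. Theory Related Fields \textbf{170} (2018).

\bibitem{COW} N.~Coston, S.~O'Rourke and P.~M.~Wood, \emph{Outliers in the spectrum for products of independent random matrices}, arXiv:1711.07420.

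\bibitem{Ferraro} F.~Ferraro, C.~Grilletta, A.~Maritan, S.~Suweis and S.~Azaele, \emph{Will a time-varying complex system be stable?}, arXiv:2603.28464.

\bibitem{Geman} S.~Geman, \emph{The spectral radius of large random matrices}, Ann. Probab. \textbf{14} (1986).

\bibitem{HT} U.~Haagerup and S.~Thorbj{\o}rnsen, \emph{A new application of random matrices: $\mathrm{Ext}(C^*_{\mathrm{red}}(F_2))$ is not a group}, Ann. of Math. \textbf{162} (2005).

\bibitem{HL} W.~Hachem and M.~Louvaris, \emph{On the spectral radius and the characteristic polynomial of a random matrix with independent elements and a variance profile}, arXiv:2501.03657.

\bibitem{Han} Y.~Han, \emph{Spectral radius concentration for inhomogeneous random matrices with independent entries}, arXiv:2501.01079.

\bibitem{Jungers} R.~Jungers, \emph{The joint spectral radius: theory and applications}, Springer, 2009.

\bibitem{May} R.~M.~May, \emph{Will a large complex system be stable?}, Nature \textbf{238} (1972).

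\bibitem{Pinelis} I.~Pinelis, \emph{Optimum bounds for the distributions of martingales in Banach spaces}, Ann. Probab. \textbf{22} (1994).

\bibitem{Protasov} V.~Yu.~Protasov, \emph{The generalized joint spectral radius. A geometric approach}, Izv. Math. \textbf{61} (1997).

\bibitem{RS} G.-C.~Rota and G.~Strang, \emph{A note on the joint spectral radius}, Indag. Math. \textbf{22} (1960).

\bibitem{SV} N.~Srivastava and R.~Vershynin, \emph{Covariance estimation for distributions with $2+\veps$ moments}, Ann. Probab. \textbf{41} (2013).

\bibitem{TV} T.~Tao and V.~Vu, \emph{Random matrices: universality of ESDs and the circular law}, with an appendix by M.~Krishnapur, Ann. Probab. \textbf{38} (2010).

\end{thebibliography}

\end{document}
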